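\documentclass[12pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\DeclareMathOperator{\Ker}{Ker}

\title{A short proof of the threshold resolvent expansion on a graph with infinite rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ito and Jensen on the resolvent
expansion at the threshold $0$ for a Schr\"odinger operator on a finite graph
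with half-lines attached. One factorization covers all four threshold types and
reduces the expansion to a single Neumann series. The bound and resonance
projections are read off from it directly. The remainder estimates improve when
$0$ is an eigenvalue, and the known formulas for the next two coefficients
follow from a short recursion.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we give a new proof of the asymptotic expansion
\begin{align*}
R(\kappa)=(H+\kappa^2)^{-1}
=\kappa^{-2}\mathsf P+\kappa^{-1}\mathcal P+G_0+\kappa G_1+\cdots
\end{align*}
for a discrete Schr\"odinger operator $H=H_0+V$ on a graph made of a finite part
and $N$ infinite rays. The free operator $H_0$ differs from the graph Laplacian
by a finite matrix, and $V$ is decaying and possibly non-local. The operator
$\mathsf P$ projects onto the decaying solutions of $H\Psi=0$, while
$\mathcal P$ is built from the bounded solutions, normalized by their limits
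along the rays. This expansion is the main result of Ito and Jensen \cite{IJ3}.

Our proof rests on the formula
\begin{align}
\begin{split}
R(\kappa)&=\kappa^{-2}\mathsf P
+\bigl(I-\mathsf P+\kappa^{-1}\Pi\bigr)A(\kappa)^{-1}R_0(\kappa),\\
A(\kappa)&=\bigl(I+R_0(\kappa)V\bigr)\bigl(I+\kappa^{-1}\Pi+\kappa^{-2}\mathsf P\bigr),
\end{split}
\label{formula}
\end{align}
where $R_0(\kappa)$ is the free resolvent and $\Pi$ is an explicit projection
onto the range of $\mathcal P$. The poles in $A(\kappa)$ cancel, and its limit
$A_0$ satisfies
\[
\mathcal PVA_0=-\Pi,\qquad \mathsf PVA_0=-\mathsf P.
\]
These two identities show that $A_0$ is invertible, whatever the threshold type,
and the first one also identifies the coefficient of $\kappa^{-1}$.

The proof in \cite{IJ3}, like those for the line \cite{IJ1} and the half-line
\cite{IJ2}, uses the inversion scheme of Jensen and Nenciu \cite{JN}, which
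remains the usual tool; see \cite{CHY} for a recent application. It transfers
the eigenspaces to an auxiliary Hilbert space, treats the four types separately
with up to two nested reductions, and then recognizes the projections among the
resulting terms. None of these steps occurs in our proof of the expansion. For
local matrix potentials there is also an approach to the threshold through Jost
solutions \cite{AKW,BFGS}.

The ingredients of \eqref{formula} have a history. Closest in spirit is the work
of Jensen and Kato \cite{JK} on $\mathbb R^3$. They invert $I+R_0V$ case by case,
splitting off the resonant and bound states and rescaling the blocks by powers
of the spectral parameter. Removing the kernel of an operator function by a
finite rank factor with a pole goes back to Gohberg and Sigal \cite{GS} and
Howland \cite{Ho}; see also \cite{GHN}. The sum $V+\mathsf P$, which appears when
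$A(\kappa)$ is multiplied out, is a device used for embedded eigenvalues in
\cite{AHS} and at thresholds in \cite{SW}. Our contribution is the particular
factor in \eqref{formula}, for which no block inversion is needed, and the
resulting evaluation of the coefficients. The setting and the definitions are
those of \cite{IJ3}, but no result of the cited papers is used in the proofs.

The paper is arranged as follows. Section~\ref{sec:free} expands the free
resolvent, and Section~\ref{sec:pert} states the main theorem and compares it
with \cite{IJ3}. Section~\ref{sec:eig} collects the facts needed about
eigenfunctions, and Section~\ref{sec:proof} proves the theorem. In
Appendix~\ref{app} we derive the formulas of \cite[Appendix~B]{IJ3} for $G_0$
and $G_1$, again for all types at once.

\section{The free operator}\label{sec:free}

In this section we fix the notation and expand the free resolvent.

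\subsection{Graph with rays}

Take a finite connected simple graph $K$ and $N\ge1$ copies $L_1,\dots,L_N$ of
the half-line $\{1,2,\dots\}$. The graph $G=K\cup L_1\cup\dots\cup L_N$ is
obtained by joining $1\in L_\alpha$ to a vertex $x_\alpha\in K$ for each
$\alpha$. On $\mathcal H=\ell^2(G)$ we let
\[
H_0=h_0\oplus h_1\oplus\dots\oplus h_N,
\]
where $h_0$ is the matrix on $K$ with quadratic form
\[
\langle u,h_0u\rangle=\sum_{\text{edges }\{x,y\}\text{ of }K}|u[x]-u[y]|^2
+\sum_{\alpha=1}^N|u[x_\alpha]|^2,
\]
and $(h_\alpha u)[n]=2u[n]-u[n+1]-u[n-1]$ on $L_\alpha$, with $u[0]=0$. Since $K$
is connected, $h_0$ is positive definite. We also let $H_0$ act on arbitrary
functions on $G$.

Put $|x|=1$ for $x\in K$ and $|x|=n$ for $x=n\in L_\alpha$. For $s\ge0$ the spaces
$\mathcal L^s\subset\mathcal H\subset(\mathcal L^s)^*$ are defined by the norms
$\sum_x|x|^s|u[x]|$ and $\sup_x|x|^{-s}|u[x]|$, respectively. Adjoints refer to
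the pairing $\langle u,f\rangle=\sum_x\overline{u[x]}f[x]$. The norm of an
operator $B$ in
\[
\mathcal B^s=\mathcal B\bigl(\mathcal L^s,(\mathcal L^s)^*\bigr)
\]
is $\sup_{x,y}|x|^{-s}|y|^{-s}|B[x,y]|$.

For $a\in\mathbb C^N$ let $\mathbf 1a$ and $\mathbf na$ be the functions that
vanish on $K$ and take the values $a_\alpha$ and $na_\alpha$, respectively, at
$n\in L_\alpha$. Thus
$(\mathbf n^*f)_\alpha=\sum_{n\in L_\alpha}nf[n]$ for $f\in\mathcal L^1$. The
solutions of $H_0u=0$ are exactly the functions $\mathbf na$. We write $\wedge$
for the minimum and $\vee$ for the maximum.

\subsection{Expansion of the free resolvent}

Let $R_0(\kappa)=(H_0+\kappa^2)^{-1}$. All expansions below are for $\kappa\to0$
with $\operatorname{Re}\kappa>0$.

\begin{proposition}\label{prop:free}
There are operators $G_{0,j}\in\mathcal B^{j\vee1}$ with Hermitian kernels such
that for every integer $s\ge1$
\begin{align}
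R_0(\kappa)=\sum_{j=0}^{s-1}\kappa^jG_{0,j}+\mathcal O(\kappa^s)
\quad\text{in }\mathcal B^s.
\label{free}
\end{align}
The operator $G_{0,0}$ is the direct sum of $h_0^{-1}$ and of the kernels
$n\wedge m$ on the rays, and $G_{0,1}=-\mathbf n\mathbf n^*$.
\end{proposition}

\begin{proof}
The matrix $(h_0+\kappa^2)^{-1}$ is analytic and even near $\kappa=0$. On a ray
write $\kappa=2\sinh(\mu/2)$. Then $\mu=\kappa+\mathcal O(\kappa^3)$ is analytic
near $0$, and $\operatorname{Re}\mu$ has the sign of $\operatorname{Re}\kappa$.
As $2+\kappa^2=2\cosh\mu$, the resolvent kernel is
\begin{align}
\frac{e^{-\mu|n-m|}-e^{-\mu(n+m)}}{2\sinh\mu}
=\sum_{k=1}^{n\wedge m}e^{-\mu(n+m+1-2k)}.
\label{kernel}
\end{align}
On a small half-disc in $\operatorname{Re}\kappa\ge0$ the $j$-th
$\kappa$-derivative of this sum is bounded by a constant times
$(n\wedge m)(n\vee m)^j\le(nm)^{j\vee1}$. Taylor's formula now gives
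\eqref{free}. At $\kappa=0$ the sum equals $n\wedge m$ and its derivative
equals $-nm$.
\end{proof}

\section{The perturbed operator}\label{sec:pert}

We now recall the class of perturbations and the threshold types from
\cite{IJ3}, and state the theorem.

\subsection{Eigenspaces and threshold types}

\begin{assumption}\label{assumV}
For some integer $\beta\ge2$ one has $V=vUv^*$, where
$v\in\mathcal B(\mathcal K,\mathcal L^\beta)$, $\mathcal K$ is a Hilbert space,
and $U$ is a self-adjoint unitary operator on $\mathcal K$.
\end{assumption}

This is assumed from now on. The injectivity of $v$ required in \cite{IJ3} is
not needed. Outside the appendix we use only that
$V\colon(\mathcal L^\beta)^*\to\mathcal L^\beta$ is bounded and symmetric. A
finite Hermitian matrix can be added to $V$ by enlarging $\mathcal K$, so
perturbations of the graph Laplacian are included.

Let $H=H_0+V$ and $R(\kappa)=(H+\kappa^2)^{-1}$, and define
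\begin{align*}
\widetilde{\mathcal E}&=\{\Psi\in(\mathcal L^\beta)^*;\ H\Psi=0\},\\
\mathcal E&=\widetilde{\mathcal E}\cap(\mathbf 1\mathbb C^N\oplus\mathcal L^{\beta-2}),
\qquad
\mathsf E=\widetilde{\mathcal E}\cap\mathcal L^{\beta-2}.
\end{align*}

\begin{definition}
The threshold $0$ is \emph{regular} if $\mathcal E=\{0\}$. Otherwise it is
\emph{exceptional}: of the \emph{first kind} if $\mathsf E=\{0\}$, of the
\emph{second kind} if $\mathsf E=\mathcal E$, and of the \emph{third kind} in the
remaining case.
\end{definition}

\begin{definition}\label{def:proj}
The \emph{bound projection} $\mathsf P$ is the orthogonal projection of
$\mathcal H$ onto $\mathsf E$. An \emph{orthonormal resonance basis} is a family
$\{\Psi_\gamma\}\subset\mathcal E$ that represents a basis of
$\mathcal E/\mathsf E$, is orthogonal to $\mathsf E$, and whose limits along the
rays form an orthonormal system in $\mathbb C^N$. The \emph{resonance projection}
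is
\[
\mathcal P=\sum_\gamma|\Psi_\gamma\rangle\langle\Psi_\gamma|.
\]
\end{definition}

We check in Section~\ref{sec:eig} that $\mathcal E$ is finite-dimensional and
that $\mathcal P$ is well defined. In particular
$\mathsf P,\mathcal P\in\mathcal B^0$, and $\mathsf P$ extends to
$(\mathcal L^{\beta-2})^*\supset\mathcal E$.

\subsection{Main result}

The threshold type enters the statement only through the numbers
\[
r=\begin{cases}0&\text{if }\mathcal E=\mathsf E,\\1&\text{otherwise},\end{cases}
\qquad
\beta_0=\begin{cases}\beta&\text{if }\mathsf E=\{0\},\\\beta-2&\text{otherwise}.\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $s$ be an integer with $r+1\le s\le\beta_0$. Then $H+\kappa^2$ is invertible
for all small $\kappa$ with $\operatorname{Re}\kappa>0$, and
\begin{align}
R(\kappa)=\kappa^{-2}\mathsf P+\kappa^{-1}\mathcal P
+\sum_{j=0}^{s-2r-1}\kappa^jG_j+\mathcal O(\kappa^{s-2r})
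\quad\text{in }\mathcal B^s.
\label{main}
\end{align}
The coefficients satisfy $G_j\in\mathcal B^{(j+2r)\vee1}$ and are given
explicitly by \eqref{Bj} and \eqref{Gj}.
\end{theorem}

We set $G_{-2}=\mathsf P$ and $G_{-1}=\mathcal P$. Choosing $s=\beta-1$ if
$\mathsf E=\{0\}$, and $s=\beta-2$ otherwise, we obtain the following.

\begin{corollary}\label{cor}
The expansion \eqref{main} holds with the data below. In particular, the
threshold type can be read off from $G_{-2}$ and $G_{-1}$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c|c|l|c}
type&decay&$G_{-2}$&$G_{-1}$&remainder&$G_j$, $j\ge0$\\\hline
regular&$\beta\ge2$&$0$&$0$&$\mathcal O(\kappa^{\beta-1})$ in $\mathcal B^{\beta-1}$&$\mathcal B^{j\vee1}$\\
first kind&$\beta\ge3$&$0$&$\mathcal P\ne0$&$\mathcal O(\kappa^{\beta-3})$ in $\mathcal B^{\beta-1}$&$\mathcal B^{j+2}$\\
second kind&$\beta\ge3$&$\mathsf P\ne0$&$0$&$\mathcal O(\kappa^{\beta-2})$ in $\mathcal B^{\beta-2}$&$\mathcal B^{j\vee1}$\\
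third kind&$\beta\ge4$&$\mathsf P\ne0$&$\mathcal P\ne0$&$\mathcal O(\kappa^{\beta-4})$ in $\mathcal B^{\beta-2}$&$\mathcal B^{j+2}$
\end{tabular}
\end{center}
\end{corollary}

\begin{remark}
The four rows contain Theorems~3.5--3.8 of \cite{IJ3}, subject to the correction
in the next remark. For the second and third kinds those theorems assume
$\beta\ge4$ and give the weaker remainder $\mathcal O(\kappa^{\beta-5})$ in
$\mathcal B^{\beta-2}$. In every case our spaces for the $G_j$ are contained in
the ones stated there.
\end{remark}

\begin{remark}
In the regular case the remainder $\mathcal O(\kappa^{\beta-1})$ is printed in
\cite[Theorem~3.5]{IJ3} with the space $\mathcal B^{\beta-2}$. This is a
misprint; the argument given there yields $\mathcal B^\beta$. Our space
$\mathcal B^{\beta-1}$ is the best possible. Indeed, take $V=0$ and suppose that
the estimate holds in $\mathcal B^t$. Dividing by $\kappa^{\beta-1}$ and letting
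$\kappa\to0$ gives $G_{0,\beta-1}[n,1]=\mathcal O(n^t)$ on a ray. But
$R_0(\kappa)[n,1]=e^{-\mu n}$ by \eqref{kernel}, so this entry is a polynomial in
$n$ of degree $\beta-1$. Hence $t\ge\beta-1$.
\end{remark}

\section{Analysis of eigenfunctions}\label{sec:eig}

Here we identify $\mathcal E$ with a kernel and introduce the projection $\Pi$.
On $(\mathcal L^\beta)^*$ let
\[
T_0=I+G_{0,0}V,\qquad c=-\mathbf n^*V.
\]

\begin{proposition}\label{prop:eig}
The operator $G_{0,0}V$ is compact on $(\mathcal L^t)^*$ for $1\le t\le\beta$. A
function $\Psi\in(\mathcal L^\beta)^*$ lies in $\widetilde{\mathcal E}$ if and only
if $T_0\Psi=\mathbf na$ for some $a\in\mathbb C^N$, and then
\begin{align}
\Psi-\mathbf na-\mathbf 1c\Psi\in\mathcal L^{\beta-2}.
\label{asympt}
\end{align}
In particular, $\mathcal E=\Ker T_0$ is finite-dimensional, $c\Psi$ is the vector
of limits of $\Psi\in\mathcal E$, and $\mathsf E=\mathcal E\cap\Ker c$.
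\end{proposition}

\begin{proof}
Since $n\wedge m\le m$, the operator $G_{0,0}$ maps $\mathcal L^1$ boundedly into
$(\mathcal L^0)^*$, which embeds compactly in $(\mathcal L^t)^*$. This proves the
compactness. For $f\in\mathcal L^\beta$ and $n\in L_\alpha$ we have
\[
(G_{0,0}f)[n]=(\mathbf n^*f)_\alpha-\sum_{m>n}(m-n)f[m],
\]
and $\sum_nn^{\beta-2}\sum_{m>n}(m-n)|f[m]|\le\sum_mm^\beta|f[m]|$. Therefore
\begin{align}
H_0G_{0,0}f=f,\qquad G_{0,0}f-\mathbf 1\mathbf n^*f\in\mathcal L^{\beta-2}.
\label{green}
\end{align}
The first relation gives $H=H_0T_0$, hence the description of
$\widetilde{\mathcal E}$. The second, with $f=V\Psi$, gives \eqref{asympt}. The
remaining assertions follow because the sum
$\mathbf n\mathbb C^N+\mathbf 1\mathbb C^N+\mathcal L^{\beta-2}$ is direct.
\end{proof}

It follows that $\mathcal E=\mathsf E\oplus(\mathcal E\cap\Ker\mathsf P)$, and that
$\langle c\,\cdot,c\,\cdot\rangle$ is an inner product on the second summand. An
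orthonormal resonance basis $\{\Psi_\gamma\}$ is just an orthonormal basis for
this inner product. So it exists, $\mathcal P$ does not depend on its choice, and
$\mathcal P\mathsf P=\mathsf P\mathcal P=0$. We define
\begin{align}
\Pi=-\mathcal PVG_{0,1}V,\quad\text{that is,}\quad
\Pi u=\sum_\gamma\langle c\Psi_\gamma,cu\rangle\Psi_\gamma .
\label{Pi}
\end{align}

\begin{lemma}\label{lem:id}
One has $\Pi^2=\Pi$, $\mathsf P\Pi=0$, and $\Pi+\mathsf P=I$ on $\mathcal E$.
Moreover, on $\mathcal L^1$,
\begin{align}
\mathcal PVG_{0,0}=-\mathcal P,\qquad
\mathsf PVG_{0,0}=-\mathsf P,\qquad
\mathsf PVG_{0,1}=0.
\label{id}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{Pi} the operator $\Pi$ maps into the span of the $\Psi_\gamma$, fixes
each of them, and vanishes on $\mathsf E$. This gives the first three claims. For
$\Psi\in\mathcal E$ and $f\in\mathcal L^1$ we have
\[
\langle V\Psi,G_{0,0}f\rangle=\langle G_{0,0}V\Psi,f\rangle=-\langle\Psi,f\rangle,
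\qquad
\langle V\Psi,G_{0,1}f\rangle=\langle c\Psi,\mathbf n^*f\rangle,
\]
and \eqref{id} follows.
\end{proof}

\section{Proof of the resolvent expansion}\label{sec:proof}

In this section $s$ is as in Theorem~\ref{thm:main}. Note that $\mathsf P$ and
$V$ are bounded from $(\mathcal L^t)^*$ to $\mathcal L^t$ for $t\le\beta_0$, and
that $\Pi=0$ if $r=0$.

\subsection{The factorization}

Let $T(\kappa)=I+R_0(\kappa)V$. From $T_0\Pi=0$ and $H\mathsf P=0$ we get
\begin{align}
\begin{split}
T(\kappa)\Pi&=\bigl(R_0(\kappa)-G_{0,0}\bigr)V\Pi,\\
T(\kappa)\mathsf P&=R_0(\kappa)(H+\kappa^2)\mathsf P=\kappa^2R_0(\kappa)\mathsf P.
\end{split}
\label{TP}
\end{align}
Hence the operator
$A(\kappa)=T(\kappa)(I+\kappa^{-1}\Pi+\kappa^{-2}\mathsf P)$ equals
\[
I+R_0(\kappa)(V+\mathsf P)+\kappa^{-1}\bigl(R_0(\kappa)-G_{0,0}\bigr)V\Pi.
\]
The last term costs one power of $\kappa$ and is present only if $r=1$. So
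\eqref{free} yields
\begin{align}
\begin{split}
A(\kappa)&=\sum_{j=0}^{s-r-1}\kappa^jA_j+\mathcal O(\kappa^{s-r})
\quad\text{in }\mathcal B\bigl((\mathcal L^s)^*\bigr),\\
A_j&=\delta_{j0}I+G_{0,j}(V+\mathsf P)+G_{0,j+1}V\Pi.
\end{split}
\label{A}
\end{align}

\begin{lemma}\label{lem:inv}
For $1\le t\le\beta_0$ the operator $A_0$ is invertible on $(\mathcal L^t)^*$, and
\begin{align}
\mathcal PVA_0=-\Pi,\qquad \mathsf PVA_0=-\mathsf P.
\label{key}
\end{align}
\end{lemma}

\begin{proof}
We have $A_0=T_0+G_{0,0}\mathsf P+G_{0,1}V\Pi$, and
$\mathcal PVT_0=\mathsf PVT_0=0$ by \eqref{id}. Using \eqref{id} again, together
with \eqref{Pi}, we find $\mathcal PVA_0=-\mathcal P\mathsf P-\Pi^2=-\Pi$ and
$\mathsf PVA_0=-\mathsf P$.

Suppose that $A_0u=0$. Then $\Pi u=\mathsf Pu=0$ by \eqref{key}, so $T_0u=0$.
Thus $u\in\mathcal E$, and $u=\Pi u+\mathsf Pu=0$. Since $A_0-I$ is compact, the
Fredholm alternative shows that $A_0$ is invertible.
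\end{proof}

\subsection{The expansion and its coefficients}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textit{Step 1.}\quad
We prove \eqref{formula}. By \eqref{A} and Lemma~\ref{lem:inv} the operator
$A(\kappa)$ is invertible on $(\mathcal L^s)^*$ for small $\kappa$. Given
$f\in\mathcal H$, put
\[
u=\bigl(I+\kappa^{-1}\Pi+\kappa^{-2}\mathsf P\bigr)A(\kappa)^{-1}R_0(\kappa)f.
\]
Then $T(\kappa)u=R_0(\kappa)f$. Hence $u=R_0(\kappa)(f-Vu)\in\mathcal H$ and
$(H+\kappa^2)u=f$. So $H+\kappa^2$ is surjective, and being normal it is
invertible. Since $\mathsf PH=0$, we have $\mathsf Pu=\kappa^{-2}\mathsf Pf$. Since
$\mathsf P\Pi=0$, we have
\[
(I-\mathsf P)u=\bigl(I-\mathsf P+\kappa^{-1}\Pi\bigr)A(\kappa)^{-1}R_0(\kappa)f.
\]
Adding these two identities gives \eqref{formula}.

\smallskip\noindent
\textit{Step 2.}\quad
By \eqref{free}, \eqref{A} and the Neumann series,
\[
A(\kappa)^{-1}R_0(\kappa)=\sum_{j=0}^{s-r-1}\kappa^jB_j+\mathcal O(\kappa^{s-r})
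\quad\text{in }\mathcal B^s,
\]
where
\begin{align}
B_j=A_0^{-1}\Bigl(G_{0,j}-\sum_{i=1}^jA_iB_{j-i}\Bigr).
\label{Bj}
\end{align}
Insert this in \eqref{formula}. By \eqref{key} and \eqref{id} the coefficient of
$\kappa^{-1}$ is
\[
\Pi A_0^{-1}G_{0,0}=-\mathcal PVG_{0,0}=\mathcal P.
\]
We obtain \eqref{main} with
\begin{align}
G_j=(I-\mathsf P)B_j+\Pi B_{j+1},
\label{Gj}
\end{align}
the last term being omitted if $r=0$.

\smallskip\noindent
\textit{Step 3.}\quad
Let $0\le j\le s-2r-1$ and $t=(j+2r)\vee1\le s$. The formulas \eqref{A},
\eqref{Bj} and \eqref{Gj} for $G_j$ involve $G_{0,i}$ only for $i\le j+2r$, and all
these operators lie in $\mathcal B^t$. By Lemma~\ref{lem:inv} the inverse
$A_0^{-1}$ restricts to a bounded operator on $(\mathcal L^t)^*$. Hence
$G_j\in\mathcal B^t$.
\end{proof}

\appendix

\section{The coefficients of order zero and one}\label{app}

In this appendix we express the coefficients in the terms used in
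\cite[Appendix~B]{IJ3}, where $G_0$ and $G_1$ are computed separately for each
type. Nothing here is needed for Theorem~\ref{thm:main}. We take $s=\beta_0$, and
terms containing $\mathcal P$ are to be omitted if $r=0$.

\subsection{Statement}

The self-adjoint operator $M_0=U+v^*G_{0,0}v$ is a compact perturbation of $U$.
Let $Q$ be the orthogonal projection onto its kernel, and let $M_0^\dagger$ be its
pseudo-inverse, so that $M_0^\dagger M_0=M_0M_0^\dagger=I-Q$. Put
\[
\mathsf P^\perp=I-\mathsf P,\quad W=vM_0^\dagger v^*,\quad
F=G_{0,0}-G_{0,1}V\mathcal P,\quad Z=I-F^*W.
\]
Choose an orthonormal basis $\{a_\delta\}$ of
$(c\mathcal E)^\perp\subset\mathbb C^N$, and set
\[
\widetilde\Psi_\delta=\mathsf P^\perp Z\mathbf na_\delta,\qquad
\widetilde{\mathcal P}=\sum_\delta|\widetilde\Psi_\delta\rangle\langle\widetilde\Psi_\delta|.
\]

\begin{theorem}\label{thm:app}
Whenever $G_j$, $j\ge0$, occurs in \eqref{main}, it satisfies
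\begin{align}
G_j=C_j\mathsf P^\perp-\sum_{i=1}^{j+1}C_iVG_{j-i};\qquad
C_i=\mathsf P^\perp ZG_{0,i}-\mathcal PVG_{0,i+1}.
\label{rec}
\end{align}
In particular, with
$Y=\mathsf P^\perp Z(I+G_{0,1}V\mathcal PV)G_{0,2}V\mathcal P$,
\begin{align}
G_0&=\mathsf P^\perp\bigl(G_{0,0}-G_{0,1}V\mathcal P-\mathcal PVG_{0,1}-F^*WF
+\mathcal PVG_{0,2}V\mathcal P\bigr)\mathsf P^\perp,
\label{G0}\\
G_1&=-\widetilde{\mathcal P}+\mathcal PVG_{0,3}V\mathcal P
+\mathcal PVG_{0,2}V\mathcal PVG_{0,2}V\mathcal P-Y-Y^*.
\label{G1}
\end{align}
The functions $\widetilde\Psi_\delta$ represent a basis of
$\widetilde{\mathcal E}/\mathcal E$, are orthogonal to $\mathsf E$, and satisfy
$\widetilde\Psi_\delta-\mathbf na_\delta\in\mathbf 1\mathbb C^N\oplus\mathcal L^{\beta-2}$.
\end{theorem}

The last sentence says that $\widetilde{\mathcal P}$ is an orthogonal
non-resonance projection in the sense of \cite{IJ3}. It also shows that
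$\dim(\widetilde{\mathcal E}/\mathcal E)+\dim(\mathcal E/\mathsf E)=N$.

\subsection{Proof}

\begin{proof}[Proof of Theorem~\ref{thm:app}]
\textit{Step 1.}\quad
We first record some identities. From $v^*T_0=M_0Uv^*$ and its adjoint we get
\begin{align}
WT_0=V-vQUv^*,\qquad (I+VG_{0,0})W=V-vUQv^*.
\label{W}
\end{align}
The maps $\Psi\mapsto Uv^*\Psi$ and $\Phi\mapsto-G_{0,0}v\Phi$ are mutually inverse
bijections between $\mathcal E=\Ker T_0$ and $\Ker M_0$, and $v\Phi=V\Psi$ for
corresponding elements. Hence $F^*v\Phi=-\Psi+\Pi\Psi=-\mathsf P\Psi$, so that
\begin{align}
\mathsf P^\perp F^*vQ=0,\qquad Qv^*F\mathsf P^\perp=0.
\label{FQ}
\end{align}
Combining the first identities of \eqref{W} and \eqref{FQ}, we find
\begin{align}
\mathsf P^\perp ZT_0=\mathsf P^\perp(T_0-F^*V)=\mathsf P^\perp-\Pi.
\label{ZT}
\end{align}
Finally, $\beta\ge3$ if $\mathsf P\ne0$, so we may expand the second identity of
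\eqref{TP} to second order. This gives
\begin{align}
G_{0,1}V\mathsf P=0,\qquad G_{0,2}V\mathsf P=G_{0,0}\mathsf P.
\label{VP}
\end{align}

\smallskip\noindent
\textit{Step 2.}\quad
We prove \eqref{rec} and \eqref{G0}. The operator
$\widehat R(\kappa)=R(\kappa)-\kappa^{-2}\mathsf P=R(\kappa)\mathsf P^\perp$
satisfies $\mathsf P\widehat R(\kappa)=0$ and
\[
T(\kappa)\widehat R(\kappa)=R_0(\kappa)\mathsf P^\perp.
\]
Compare the coefficients of $\kappa^j$ in this equation. Then apply $\mathcal PV$ to
it and compare those of $\kappa^{j+1}$, which is allowed because
$\mathcal PVT(\kappa)=\mathcal O(\kappa)$. The results are
\begin{align*}
T_0G_j&=G_{0,j}\mathsf P^\perp-\sum_{i=1}^{j+1}G_{0,i}VG_{j-i},\\
\Pi G_j&=-\mathcal PV\Bigl(G_{0,j+1}\mathsf P^\perp-\sum_{i=1}^{j+1}G_{0,i+1}VG_{j-i}\Bigr).
\end{align*}
By \eqref{ZT} and $\mathsf PG_j=0$ we have
$G_j=\mathsf P^\perp ZT_0G_j+\Pi G_j$, which is \eqref{rec}. For $j=0$ it reads
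\[
G_0=\mathsf P^\perp\Gamma\mathsf P^\perp;\qquad
\Gamma=ZF-\mathcal PVG_{0,1}+\mathcal PVG_{0,2}V\mathcal P,
\]
and this is \eqref{G0}.

\smallskip\noindent
\textit{Step 3.}\quad
We prove \eqref{G1}. By \eqref{VP} and \eqref{id} we have $C_1V\mathsf P=0$. So
\eqref{rec} for $j=1$ becomes
\[
G_1=C_1(I-V\Gamma)\mathsf P^\perp-C_2V\mathcal P.
\]
The second identities of \eqref{W} and \eqref{FQ} give
$VZF\mathsf P^\perp=(I+V\mathcal PVG_{0,1})WF\mathsf P^\perp$, and hence
\[
(I-V\Gamma)\mathsf P^\perp
=(I+V\mathcal PVG_{0,1})Z^*\mathsf P^\perp-V\mathcal PVG_{0,2}V\mathcal P.
\]
Multiplying out, we obtain \eqref{G1} with the first term
\[
\mathsf P^\perp Z\bigl(G_{0,1}+G_{0,1}V\mathcal PVG_{0,1}\bigr)Z^*\mathsf P^\perp.
\]
This term equals $-\widetilde{\mathcal P}$, because the middle factor is
\[
-\mathbf n\Bigl(I-\sum_\gamma|c\Psi_\gamma\rangle\langle c\Psi_\gamma|\Bigr)\mathbf n^*
=-\sum_\delta|\mathbf na_\delta\rangle\langle\mathbf na_\delta|.
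\]

\smallskip\noindent
\textit{Step 4.}\quad
It remains to examine the $\widetilde\Psi_\delta$. For corresponding
$\Phi\in\Ker M_0$ and $\Psi\in\mathcal E$ we have
$\langle\Phi,v^*\mathbf na_\delta\rangle=-\langle c\Psi,a_\delta\rangle=0$. Since
$H\mathsf P=H\mathcal P=0$, it follows from \eqref{W} that
\[
H\widetilde\Psi_\delta=H(I-G_{0,0}W)\mathbf na_\delta=vUQv^*\mathbf na_\delta=0.
\]
The orthogonality to $\mathsf E$ is clear, and the asymptotics follows from
\eqref{green}. Conversely, let $u\in\widetilde{\mathcal E}$ and $T_0u=\mathbf na$.
Then $\mathcal PV\mathbf na=\mathcal PVT_0u=0$, that is, $a\perp c\mathcal E$. So the
$\widetilde\Psi_\delta$ span $\widetilde{\mathcal E}$ modulo $\mathcal E$.
\end{proof}

\begin{remark}
If $\mathsf P=0$ or $\mathcal P=0$, then \eqref{G0} and \eqref{G1} are the formulas
of \cite[Appendix~B]{IJ3} as they stand. For the third kind the formulas there are
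written with $m_0=-(\mathbf n^*vQ)^*(\mathbf n^*vQ)$. Under the bijection of Step~1
the map $-\mathbf n^*vQ$ becomes $c$. Hence there are $e_\gamma\in\mathsf E$ such
that
\[
-vm_0^\dagger v^*=V\mathcal P'V;\qquad
\mathcal P'=\sum_\gamma|\Psi_\gamma+e_\gamma\rangle\langle\Psi_\gamma+e_\gamma|.
\]
After this substitution those formulas differ from ours in two ways: some factors
$\mathcal P$ are replaced by $\mathcal P'$, and $G_0$ has the additional term
$\mathsf P^\perp\mathcal P'\mathsf P\mathcal P'\mathsf P^\perp$. By \eqref{VP} we have
$G_{0,1}Ve_\gamma=0$ and
$\langle V\Psi,G_{0,2}Ve_\gamma\rangle=-\langle\Psi,e_\gamma\rangle$ for
$\Psi\in\mathcal E$. So the $e_\gamma$ drop out of every other term except
$\mathsf P^\perp\mathcal P'VG_{0,2}V\mathcal P'\mathsf P^\perp$, where their
contribution cancels the additional term. The two sets of formulas therefore
agree.
\end{remark}

\begin{thebibliography}{BFGS}

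\bibitem[AHS]{AHS}
S.~Agmon, I.~Herbst and E.~Skibsted,
\emph{Perturbation of embedded eigenvalues in the generalized $N$-body problem},
Comm. Math. Phys. \textbf{122} (1989), 411--438.

\bibitem[AKW]{AKW}
T.~Aktosun, M.~Klaus and R.~Weder,
\emph{Small-energy analysis for the selfadjoint matrix Schr\"odinger operator on
the half line}, arXiv:1105.1794.

\bibitem[BFGS]{BFGS}
M.~Ballesteros, G.~Franco C\'ordova, G.~Garro and H.~Schulz-Baldes,
\emph{Band edge limit of the scattering matrix for quasi-one-dimensional discrete
Schr\"odinger operators}, arXiv:2008.02177.

\bibitem[CHY]{CHY}
Y.~Chen, S.~Huang and X.~Yao,
\emph{Resolvent expansions at all spectral thresholds for three-dimensional
discrete Schr\"odinger operators}, arXiv:2610.19845.

\bibitem[GHN]{GHN}
F.~Gesztesy, H.~Holden and R.~Nichols,
\emph{On factorizations of analytic operator-valued functions and eigenvalue
multiplicity questions}, arXiv:1405.4910.

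\bibitem[GS]{GS}
I.~C.~Gohberg and E.~I.~Sigal,
\emph{An operator generalization of the logarithmic residue theorem and the theorem
of Rouch\'e}, Math. USSR Sb. \textbf{13} (1971), 603--625.

\bibitem[Ho]{Ho}
J.~S.~Howland,
\emph{Simple poles of operator-valued functions},
J. Math. Anal. Appl. \textbf{36} (1971), 12--21.

\bibitem[IJ1]{IJ1}
K.~Ito and A.~Jensen,
\emph{A complete classification of threshold properties for one-dimensional
discrete Schr\"odinger operators}, Rev. Math. Phys. \textbf{27} (2015), 1550002.

\bibitem[IJ2]{IJ2}
K.~Ito and A.~Jensen,
\emph{Resolvent expansions for the Schr\"odinger operator on the discrete
half-line}, J. Math. Phys. \textbf{58} (2017), 052101.

\bibitem[IJ3]{IJ3}
K.~Ito and A.~Jensen,
\emph{Resolvent expansion for the Schr\"odinger operator on a graph with infinite
rays}, arXiv:1712.01592. Theorem numbers refer to the arXiv version.

\bibitem[JK]{JK}
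A.~Jensen and T.~Kato,
\emph{Spectral properties of Schr\"odinger operators and time-decay of the wave
functions}, Duke Math. J. \textbf{46} (1979), 583--611.

\bibitem[JN]{JN}
A.~Jensen and G.~Nenciu,
\emph{A unified approach to resolvent expansions at thresholds},
Rev. Math. Phys. \textbf{13} (2001), 717--754; erratum, \textbf{16} (2004),
675--677.

\bibitem[SW]{SW}
E.~Skibsted and X.~P.~Wang,
\emph{Spectral analysis of $N$-body Schr\"odinger operators at two-cluster
thresholds}, arXiv:2304.11904.

\end{thebibliography}

\end{document}
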